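\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}

\title{The optimal Bernstein inequality and the exact range of moderate deviations under geometric strong mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that bounded random variables with geometrically decreasing strong mixing coefficients satisfy the classical Bernstein inequality, with the linear term multiplied by a single factor of order $\log n$. This improves both main inequalities of Merlev\`ede, Peligrad and Rio (2009). A stationary, two-valued, absolutely regular example shows that the factor cannot be reduced. We also determine the worst tail probability up to a factor $1+o(1)$ in the exponent, the exact set of speeds for the moderate deviations principle, and an integral test on the mixing rate for the validity of Hoeffding's inequality.
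\end{abstract}

\section{Introduction}

This paper answers two questions about the sums $S_n=X_1+\dots+X_n$ of a bounded, geometrically strongly mixing sequence. The first is how much of Bernstein's inequality survives the dependence. The second is for which speeds the moderate deviations principle holds.

The strong mixing coefficients of Rosenblatt (1956) are
\[
\alpha(k)=\sup\big\{|\PP(A\cap B)-\PP(A)\PP(B)|:\ j\ge1,\ A\in\sigma(X_i,i\le j),\ B\in\sigma(X_i,i\ge j+k)\big\}.
\]
The absolute regularity coefficient $\beta(k)$ is the supremum over $j$ of the total variation distance between the joint law of $(X_i)_{i\le j}$ and $(X_i)_{i\ge j+k}$ and the product of their laws. One has $\alpha(k)\le\beta(k)$. Our standing assumption is that, for some positive $M$ and $c$,
\begin{equation}\label{H}
\E X_i=0,\qquad \|X_i\|_\infty\le M,\qquad \alpha(k)\le e^{-ck}\qquad(i,k\ge1).
\end{equation}
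Stationarity is not assumed. We write $\sigma_n^2=\Var S_n$ and
\begin{equation}\label{v}
v^2=\sup_{i\ge1}\Big(\Var X_i+2\sum_{j>i}|\Cov(X_i,X_j)|\Big).
\end{equation}

Under \eqref{H}, Merlev\`ede, Peligrad and Rio (2009), cited below as MPR, proved that for $n\ge4$, $x>0$ and some $C=C(c)$,
\begin{align}
\PP(S_n\ge x)&\le\exp\Big(-\frac{x^2}{C(nM^2+Mx\log n\log\log n)}\Big),\label{old1}\\
\PP(S_n\ge x)&\le\exp\Big(-\frac{x^2}{C(nv^2+M^2+Mx(\log n)^2)}\Big).\label{old2}
\end{align}
They obtained the moderate deviations principle for speeds $a_n\to0$ with $na_n/(\log n\log\log n)^2\to\infty$. Slower mixing and unbounded variables are treated in Merlev\`ede, Peligrad and Rio (2011). To our knowledge \eqref{old1} and \eqref{old2} have not been improved under \eqref{H}. For instance, \eqref{old2} is the tool behind the recent empirical central limit theorem of Dedecker, Kroll, Merlev\`ede and Wendler (2026).

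More is known under additional structure. For geometrically ergodic Markov chains, Adamczak (2008) has a Bernstein inequality with one logarithm, and Dedecker and Gou\"ezel (2015) have a Hoeffding inequality with none. Tsirelson (2008) reaches the speeds $na_n/(\log n)^2\to\infty$ for stationary processes with a splitting property. Bryc and Dembo (1996) prove the large deviations principle for stationary sequences with $\alpha(k)\ll\exp(-k(\log k)^{1+\delta})$, $\delta>0$, and show by Markov chain examples that it may fail at geometric rates.

We prove that \eqref{H} alone gives
\[
\PP(S_n\ge x)\le\exp\Big(-\frac{x^2}{2\big(nv^2+C(1+c^{-1}\log n)Mx\big)}\Big),
\]
with a numerical constant $C$. The Markov case might suggest that the logarithm is an artefact, at least if $v$ is replaced by $M$. It is not. We construct a stationary sequence of pairwise independent symmetric signs with $\beta(k)\le e^{-ck}$ and
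\[
\PP(X_1=\dots=X_n=1)\ge\exp\Big(-(1+\eps)\,c\log2\,\frac n{\log n}\Big)
\]
for large $n$, and we show that the constant $c\log 2$ is the right one.

The upper bounds use the Cantor-like sets and the dyadic factorization of MPR. They apply their construction again to what the Cantor set leaves uncovered, and this iteration produces the extra logarithms. We write $S_n$ instead as an average of sums over the translates of one Cantor set. Bounding a Laplace transform through such an average is an idea of Hoeffding (1963, Section 5), developed by Janson (2004) for fractional covers of dependency graphs. The example is built from the partition function of a gas of disjoint intervals with signed weights. The inductive proof that this function is positive is in the spirit of Shearer (1985) and Scott and Sokal (2005).

\section{Results}

We begin with the Bernstein inequality. Bounds on the lower tail follow by changing signs.

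\begin{theorem}\label{T1}
There is a numerical constant $C$ with the following property. Assume \eqref{H}, let $n\ge2$ and put $\kappa_n=C(1+c^{-1}\log n)$. Then, for $0\le t<1/(M\kappa_n)$,
\begin{equation}\label{lap1}
\log\E e^{tS_n}\le\frac{t^2(nv^2+M^2)}{2(1-tM\kappa_n)},
\end{equation}
and, for every $x>0$,
\begin{equation}\label{tail1}
\PP(S_n\ge x)\le\exp\Big(-\frac{x^2}{2(nv^2+\kappa_nMx)}\Big).
\end{equation}
\end{theorem}

Since $v^2\le(1+8/c)M^2$, this implies both \eqref{old1} and \eqref{old2}. The variance term is the same as for independent variables. The next result shows how far the Gaussian bound on the Laplace transform extends. Put
\[
\tau_n=\frac{c\log2}{\log n}.
\]

\begin{theorem}\label{T2}
For $\eps\in(0,1)$ there is $n_0=n_0(c,\eps)$ such that, under \eqref{H}, for $n\ge n_0$ and $0\le tM\le(1-\eps)\tau_n$,
\[
\log\E e^{tS_n}\le\frac{t^2}2\big(\sigma_n^2+\eps nM^2\big).
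\]
\end{theorem}

We state the example for more general mixing rates. Given a nondecreasing function $\lambda:[1,\infty)\to(0,\infty)$, let
\begin{equation}\label{Lambda}
\psi(u)=u\lambda(u),\qquad\Lambda(L)=\int_1^L\frac{du}{\psi(u)}.
\end{equation}
The geometric case is $\lambda\equiv c$, for which $(\log2)/\Lambda(n)=\tau_n$.

\begin{theorem}\label{T3}
Suppose that $\lambda$ is slowly varying and that $\Lambda(\infty)=\infty$. Let $v\in(0,1]$ and $\eps>0$. There is a strictly stationary sequence of pairwise independent, centered random variables with values in $\{-v^2,1\}$ and variance $v^2$, such that $\beta(k)\le e^{-\psi(k)}$ for all $k\ge1$ and, for all large $n$,
\[
\PP(X_1=\dots=X_n=1)\ge\exp\Big(-(1+\eps)\frac{n\log2}{\Lambda(n)}\Big).
\]
\end{theorem}

Take $\lambda\equiv c$. The choice $x=n$ shows that $\kappa_n$ cannot be replaced by $o(\log n)$ in \eqref{tail1}, even if $nv^2$ is replaced by any constant multiple of $nM^2$. At $t=(1+2\eps)\tau_n$ the example has $\log\E e^{tS_n}\ge\eps n\tau_n$, which is much larger than $nt^2$. So the threshold $\tau_n$ in Theorem \ref{T2} is sharp as well. In fact the bounds match at every scale beyond that of the central limit theorem.

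\begin{theorem}\label{T4}
Fix $c>0$ and $v\in(0,1]$. Let $\mathcal P$ be the class of sequences that satisfy \eqref{H} with $M=1$ and for which the supremum in \eqref{v} is at most $v^2$. If $x_n\le n$ and $x_n/\sqrt n\to\infty$, then
\[
-\log\sup_{\mathcal P}\PP(S_n\ge x_n)\sim H_n(x_n),\qquad
H_n(x)=\begin{cases}x^2/(2nv^2)&\text{if }x\le nv^2\tau_n,\\[2pt]
\tau_nx-nv^2\tau_n^2/2&\text{if }x\ge nv^2\tau_n.\end{cases}
\]
The same holds if $\mathcal P$ is restricted to stationary sequences with $\beta(k)\le e^{-ck}$.
\end{theorem}

We turn to moderate deviations.

\begin{definition}
Let $a_n>0$ tend to $0$. A sequence $(T_n)$ satisfies the moderate deviations principle (MDP) with speed $a_n$ and rate function $u^2/2$ if, for all Borel sets $A$,
\[
-\inf_{u\in A^\circ}\frac{u^2}2\le\liminf_n a_n\log\PP(\sqrt{a_n}\,T_n\in A)\le\limsup_na_n\log\PP(\sqrt{a_n}\,T_n\in A)\le-\inf_{u\in\bar A}\frac{u^2}2 .
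\]
\end{definition}

\begin{theorem}\label{T5}
For each $n$, let $(X_{i,n})_{i\ge1}$ satisfy \eqref{H} with a bound $M_n$ and a constant $c$ independent of $n$. Let $S_n=\sum_{i\le n}X_{i,n}$ and $\sigma_n^2=\Var S_n$. Assume that the quantities \eqref{v} are bounded in $n$ and that $\liminf\sigma_n^2/n>0$. If
\[
a_n\to0\quad\text{and}\quad\frac{na_n}{M_n^2(\log n)^2}\to\infty,
\]
then $(S_n/\sigma_n)$ satisfies the MDP with speed $a_n$ and rate function $u^2/2$.
\end{theorem}

Theorem 6 of MPR requires $(\log n)^4$ in place of $(\log n)^2$. Our condition cannot be weakened.

\begin{corollary}\label{C6}
Let $c>0$ and let $a_n>0$ tend to $0$. The following are equivalent.
\begin{itemize}
\item[(a)] $na_n/(\log n)^2\to\infty$.
\item[(b)] For every sequence satisfying \eqref{H} and $\liminf\sigma_n^2/n>0$, $(S_n/\sigma_n)$ satisfies the MDP with speed $a_n$ and rate function $u^2/2$.
\end{itemize}
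When (a) fails, (b) fails for one stationary sequence, which does not depend on $(a_n)$.
\end{corollary}

The last result says how fast the mixing must be for the correction to disappear.

\begin{theorem}\label{T7}
Let $\psi$ and $\Lambda$ be as in \eqref{Lambda}. If the $X_i$ are centered and bounded by $M$, and $\alpha(k)\le e^{-\psi(k)}$ for all $k\ge1$, then for $n\ge1$ and $x>0$,
\begin{equation}\label{tail7}
\PP(S_n\ge x)\le\exp\Big(-\frac{x^2}{C(nM^2+\Lambda(n)Mx)}\Big),
\end{equation}
where $C$ depends only on $\lambda(1)$. For slowly varying $\lambda$, a bound $\PP(S_n\ge x)\le\exp(-x^2/(C'nM^2))$ holds for all such sequences if and only if $\sum_k1/\psi(k)<\infty$.
\end{theorem}

\section{Discussion and Examples}

\textbf{1.} The function $H_n$ has a simple reading. Up to the level $nv^2\tau_n$, which is of order $n/\log n$, a deviation is never much cheaper than a Gaussian one. In the worst case, the excess over that level is produced by one run of maximal values, at a cost $\tau_n$ per site. At $x=n$, the order $n/\log n$ of the exponent already follows from Corollary 12 of MPR, and Theorem \ref{T3} shows that this order is optimal. Theorem \ref{T4} keeps $v$ fixed and at most $M$. We do not claim matching constants when $v>M$ or when $v$ tends to zero with $n$.

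\medskip
\textbf{2.} The constant $c\log2$ can be guessed as follows; this remark is not used in the proofs. Suppose that a run of length $L$ has probability $e^{-h(L)}$. Mixing at rate $e^{-ck}$ restricts such an event only across gaps longer than $g=h(L)/c$. Removing a gap of this length from the middle of the run leads to $h(L)\approx2h((L-g)/2)$, whose solution is $h(L)\sim(c\log2)L/\log L$.

\medskip
\textbf{3.} For $\alpha(k)\le\exp(-ck(\log(ek))^\theta)$, the correction $\Lambda(n)$ has order $(\log n)^{1-\theta}$ if $0\le\theta<1$, has order $\log\log n$ if $\theta=1$, and is bounded if $\theta>1$. By Theorem \ref{T3} these orders are optimal. Thus the rate of Bryc and Dembo (1996) with $\delta=0$ does not even guarantee that $\PP(S_n\ge nM)$ is exponentially small. By the inequality of Dedecker and Gou\"ezel (2015), our example is not a function of a stationary geometrically ergodic Markov chain.

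\medskip
\textbf{4.} Integration of \eqref{tail1} gives, for $p\ge1$, $n\ge2$ and a numerical constant $C$,
\[
\|S_n\|_p\le C\big(v\sqrt{np}+pM(1+c^{-1}\log n)\big).
\]
This replaces $(\log n)^2$ by $\log n$ in the Rosenthal inequality of Dedecker, Kroll, Merlev\`ede and Wendler (2026, Proposition 1).

\section{Proofs}

By homogeneity we take $M=1$. As in MPR, we pass to continuous time. For a bounded Borel set $A\subset(0,\infty)$ of Lebesgue measure $|A|$, put
\[
S_A=\int_AX_{\lceil u\rceil}\,du,\qquad\Psi_A(s)=\log\E e^{sS_A}.
\]
Then $S_n=S_{(0,n]}$, $|S_A|\le|A|$ and $\Psi_A\ge0$. Since $S_A=\sum w_iX_i$ with $0\le w_i\le1$ and $\sum w_i=|A|$, the definition of $v$ and Lemma \ref{cov} of the Appendix give
\[
\Var S_A\le v^2|A|,\qquad v^2\le1+8/c.
\]
The function $\varphi(y)=(e^y-1-y)/y^2$ is increasing, and $\varphi(0)=1/2$. Hence, if $|s||A|\le y$,
\begin{equation}\label{leaf}
\log\big(1+\varphi(-y)s^2\Var S_A\big)\le\Psi_A(s)\le\varphi(y)s^2\Var S_A.
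\end{equation}
In particular $\Psi_A(s)=(\frac12+O(y))s^2\Var S_A$ as $y\to0$.

Real intervals are taken of the form $(a,a']$. For $g\ge1$, we call $B$ and $B'$ \emph{$g$-separated} if $B\subset(0,a]$ and $B'\subset(a+g,\infty)$ for some $a$. The indices involved in $S_B$ and $S_{B'}$ then differ by at least $\lfloor g\rfloor$, and $\alpha(\lfloor g\rfloor)\le e^{-c(g-1)}$. Lemma \ref{cov} and the bound $e^y-e^{-y}\le e^y\min(1,2y)$ yield
\begin{equation}\label{covexp}
|\Cov(e^{sS_B},e^{sS_{B'}})|\le\alpha(\lfloor g\rfloor)\,e^{y}\min(1,y^2),\qquad y=|s|(|B|+|B'|).
\end{equation}

\subsection{Preliminary lemmas}

Let $T>0$, let $k\ge1$ be an integer and let $g_1,\dots,g_k\ge1$. Put
\[
\ell=2^{-k}T,\qquad\rho=1-\frac1T\Big(g_k+\sum_{j=1}^k2^{k-j}g_j\Big),
\]
and assume that $\rho>0$. Start from $L_0=\rho\ell$ and $K_0=(0,L_0]$, and define
\[
K_j=K_{j-1}\cup(K_{j-1}+L_{j-1}+g_j),\qquad L_j=2L_{j-1}+g_j .
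\]
Then $K_j\subset(0,L_j]$, $|K_j|=2^j\rho\ell$, $L_k=T-g_k$ and $L_j\le2^j\ell$. For $\omega\in[0,T)$, let
\[
K^\omega=K_k+\omega+T\mathbb Z .
\]
This periodic set has density $\rho$. It is a union of intervals of length $\rho\ell$, which we call its \emph{leaves}. The symbol $\sum_J$ denotes a sum over the leaves of $K^\omega$.

A \emph{pair of level $j$} is a pair of $g_j$-separated sets $B,B'$, contained in a common interval of length $2^j\ell$, with $|B|+|B'|\le2^j\rho\ell$. Let $\eta(s)\ge0$ be the supremum of $\Cov(e^{sS_B},e^{sS_{B'}})$ over all pairs of levels $1,\dots,k$. Let $\bar\eta(s)$ be the supremum of the absolute values.

\begin{lemma}\label{cantor}
Let $A\subset(0,\infty)$ lie in an interval of length $T$. For all real $s,t$ and all $\omega$,
\begin{gather}
-2^k\bar\eta(s)\le\Psi_{A\cap K^\omega}(s)-\sum_J\Psi_{A\cap J}(s)\le2^k\eta(s),\label{fact}\\
\Psi_A(t)\le\sup_\omega\sum_J\Psi_{A\cap J}(t/\rho)+2^k\eta(t/\rho),\label{avg}\\
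\Psi_A(t)\le\varphi(|t|\ell)\,\rho^{-2}t^2v^2\min(|A|,\rho T)+2^k\eta(t/\rho).\label{crude}
\end{gather}
\end{lemma}

\noindent\textbf{Proof.} The logarithm is increasing and $1$-Lipschitz on $[1,\infty)$. So, for a pair of any level, $\Psi_{B\cup B'}(s)-\Psi_B(s)-\Psi_{B'}(s)$ lies between $-\bar\eta(s)$ and $\eta(s)$.

The set $A$ meets at most two of the translates of $K_k$ that form $K^\omega$, and its traces on them are a pair of level $k$. Separate these two traces first. Then, for $j=k,\dots,1$, split the trace on each translate of $K_j$ into its two halves, which are a pair of level $j$. A split with an empty side costs nothing. Since $A$ meets at most $2^k+1$ leaves, there are at most $2^k$ other splits. This proves \eqref{fact}.

Every point belongs to $K^\omega$ for a proportion $\rho$ of the values of $\omega$. Therefore
\[
tS_A=\frac1T\int_0^T\frac t\rho\,S_{A\cap K^\omega}\,d\omega .
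\]
Jensen's inequality gives $\Psi_A(t)\le\sup_\omega\Psi_{A\cap K^\omega}(t/\rho)$, and \eqref{avg} follows. Finally, \eqref{crude} follows from \eqref{avg} and \eqref{leaf}. $\diamond$

\medskip
We shall mostly use gaps of the form $g_j=d+b2^j\ell$, with $d\ge1$ and $b>0$. For this choice,
\begin{equation}\label{rho}
\rho=1-d/\ell-(k+1)b,
\end{equation}
and $k+1\le\log_2T$ when $\ell\ge2$. Moreover, by \eqref{covexp},
\begin{equation}\label{eta}
\bar\eta(s)\le e^{-c(d-1)}\min\big(1,(\rho sT)^2\big)\qquad\text{if }\rho|s|\le cb .
\end{equation}

\begin{lemma}\label{var}
With these gaps and $T=n$, for every $\omega$,
\[
\Big|\sum_J\Var S_{J\cap(0,n]}-\sigma_n^2\Big|\le2nv^2\sqrt{1-\rho}+8nc^{-1}e^{-c(d-1)} .
\]
\end{lemma}

\noindent\textbf{Proof.} Let $K=K^\omega\cap(0,n]$. Then
\[
|\sigma_n^2-\Var S_K|\le\|S_n-S_K\|_2(\|S_n\|_2+\|S_K\|_2)\le2nv^2\sqrt{1-\rho}.
\]
Distinct leaves are at distance at least $d$. So their covariances contribute at most $2n\int_d^\infty4e^{-c(y-1)}dy$ to $\Var S_K$. $\diamond$

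\medskip
The next lemma refines \eqref{leaf}. It serves only to obtain the classical constant $2$ in Theorem \ref{T1}.

\begin{lemma}\label{short}
There is a numerical constant $C_1$ such that, if $A$ is an interval, $d\ge1+1/c$, $s\ge0$, $s|A|\le2$ and $sd\le1$, then
\[
\Psi_A(s)\le\tfrac12s^2v^2|A|(1+C_1sd)+C_1e^{-c(d-1)}s^2|A|^2 .
\]
\end{lemma}

\noindent\textbf{Proof.} In this proof $C$ denotes numerical constants. Put $V=v^2|A|$ and $a=e^{-c(d-1)}$. Cut $A$ into consecutive intervals of length $d$, the last one possibly shorter, and call the corresponding sums $Y_i$. Then $|Y_i|\le d$, $\sum\|Y_i\|_\infty\le|A|$ and $\sum\E Y_i^2\le V$.

Expand $\E S_A^3$ and $\E S_A^4$, and order the indices in each term. Suppose that two successive indices differ by at least $2$. By Lemma \ref{cov}, the expectation factorizes at that place, up to an error at most $4a\prod\|Y_i\|_\infty$. These errors add up to at most $4a|A|^3$ and $4a|A|^4$ respectively. Factorize at the first or last place whenever possible; the product is then zero. The remaining factorized terms have the form $\E(Y_iY_j)\E(Y_lY_m)$ with $|i-j|\le1$ and $|l-m|\le1$, and they contribute at most $CV^2$. By the arithmetic-geometric mean inequality, the terms in which all successive indices differ by at most $1$ contribute at most $C\sum\E|Y_i|^3$ and $C\sum\E Y_i^4$ respectively. Thus
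\[
|\E S_A^3|\le C(dV+a|A|^3),\qquad\E S_A^4\le C(V^2+d^2V+a|A|^4).
\]
To conclude, use $e^y\le1+y+y^2/2+y^3/6+y^4/3$ for $y\le2$, together with $s^2V\le2sv^2\le16sd$. $\diamond$

\subsection{Proof of Theorem \ref{T1}}

Let $d=1+c^{-1}\log(2(C_1+1)n^3)$, and assume that $0<t<1/((2C_1+4)d)$. We show that
\begin{equation}\label{goal1}
\Psi_{(0,n]}(t)\le\frac{t^2nv^2}{2}\cdot\frac{1+2C_1td}{1-2td}+\frac{t^2}2 .
\end{equation}
If $nt\le2$, this follows directly from Lemma \ref{short}.

Otherwise take $T=n$, choose $k\ge1$ such that $1/t<\ell\le2/t$, and let $b=t/c$. By \eqref{rho},
\[
1-\rho\le td+tc^{-1}\log_2n\le2td\le1/2 .
\]
Put $s=t/\rho\le2t$. Each leaf satisfies $s|J|=t\ell\le2$, and $sd\le1$. The intervals $J\cap(0,n]$ have total length $\rho n$. By \eqref{avg}, \eqref{eta} and Lemma \ref{short},
\[
\Psi_{(0,n]}(t)\le\frac{t^2nv^2}{2\rho}(1+2C_1td)+(C_1+2^k)e^{-c(d-1)}t^2n^2 .
\]
Since $2^k\le n$, the last term is at most $t^2/2$. This proves \eqref{goal1}, and hence \eqref{lap1} with $\kappa=(2C_1+4)d$ in place of $\kappa_n$.

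Let $V=nv^2+1$. Markov's inequality with $t=x/(V+\kappa x)$ gives
\[
\PP(S_n\ge x)\le\exp\Big(-\frac{x^2}{2(V+\kappa x)}\Big).
\]
For $x\ge1$ we have $V+\kappa x\le nv^2+(\kappa+1)x$. For $x<1$, Cantelli's inequality gives
\[
\PP(S_n\ge x)\le1-\frac{x^2}{\sigma_n^2+x^2}\le\exp\Big(-\frac{x^2}{nv^2+x}\Big).
\]
It remains to note that $\kappa+1\le C(1+c^{-1}\log n)$ for $n\ge2$ and a numerical $C$. $\diamond$

\subsection{Proof of Theorem \ref{T2}}

We first prove a rough Gaussian bound in the whole range. It yields a better covariance inequality, which allows much shorter gaps. Here $C_0$ and $C_2$ depend only on $c$ and $\eps$, and $n$ is large in terms of $c$ and $\eps$.

\medskip
\noindent\textbf{Step 1. A rough bound.} We claim that if $A$ lies in an interval of length $T\le n$, then
\begin{equation}\label{rough}
\Psi_A(s)\le C_0s^2T\qquad\text{for }0<s\le(1-\eps/2)\tau_n .
\end{equation}
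If $sT\le2$, use \eqref{leaf}. Otherwise take $1/s<\ell\le2/s$, $b=s/c$ and $d=1+c^{-1}\log(1/s)$. Since $sd\to0$ as $s\to0$, \eqref{rho} gives
\[
\rho\ge1-sd-s/\tau_n\ge\eps/4 .
\]
By \eqref{eta}, $2^k\eta(s/\rho)\le2^ks\le s^2T$. So \eqref{rough} follows from \eqref{crude}.

\medskip
\noindent\textbf{Step 2. A better covariance bound.} Let $0<t\le(1-\eps)\tau_n$, $p=1+\eps/4$ and $0<s\le pt$. Then $ps\le(1-\eps/2)\tau_n$. Let $B,B'$ be $g$-separated subsets of an interval of length $L\le n$. Put $U=sS_B$, $V=sS_{B'}$ and $D=c(g-1)/3$. Then
\[
\Cov(e^U,e^V)\le\Cov(e^{U\wedge D},e^{V\wedge D})+\E\big(e^{U+V}\mathbf1_{U\vee V>D}\big).
\]
The first term is at most $e^{-3D}e^{2D}$, by Lemma \ref{cov}. By \eqref{rough} and the inequalities of H\"older and Markov, the second is at most $e^{C_0ps^2L}(2e^{C_0s^2L-D})^{1-1/p}$. Hence
\begin{equation}\label{better}
\Cov(e^{sS_B},e^{sS_{B'}})\le C_2\exp\big(C_2t^2L-g/C_2\big).
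\end{equation}

\noindent\textbf{Step 3. Conclusion.} The limits below are uniform in $t$ and in the sequence. If $n\sqrt t\le2$, then \eqref{leaf} gives $\Psi_{(0,n]}(t)\le\varphi(2\sqrt t)t^2\sigma_n^2$, which is enough. Otherwise take
\[
T=n,\qquad t^{-1/2}<\ell\le2t^{-1/2},\qquad d=t^{-1/4},\qquad b=C_2^2t^2 .
\]
Then $1-\rho\le t^{1/4}+C_2^2t^2\log_2n\to0$, so that $t/\rho\le pt$. By \eqref{better},
\[
\eta(t/\rho)\le C_2\exp(-t^{-1/4}/C_2)=o(t^2).
\]
Now \eqref{avg}, \eqref{leaf} and Lemma \ref{var} give
\[
\Psi_{(0,n]}(t)\le\varphi(2\sqrt t)\rho^{-2}t^2(\sigma_n^2+o(n))+o(nt^2)=\frac{t^2}2(\sigma_n^2+o(n)).\qquad\diamond
\]

\subsection{Proof of Theorem \ref{T3}}

We want to give a run of ones on an interval $I$ a weight $e^{-h(|I|)}$. To preserve mixing, we correct this weight by inclusion-exclusion, so that it vanishes when any sufficiently long part of $I$ is integrated out. The main point is that the negative terms so introduced are dominated by shorter runs. In this subsection and the next, intervals are finite intervals of $\mathbb Z$ and $|I|$ is the number of sites.

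\medskip
\noindent\textbf{Step 1. Parameters.} Fix $\gamma\in(1,2]$ with $\gamma^5<1+\eps$, and an integer $r\ge3$ with $r+2<\gamma r$. Let $\pi$ be the law on $\{-v^2,1\}$ with $\pi(1)=q=v^2/(1+v^2)$. It is centered and has variance $v^2$. Put $\theta_0=\log(1/q)$ and, for $L>1$,
\[
\delta(L)=\frac1{\lambda(L)\Lambda(L)},\qquad g(L)=\gamma^2(\log2)\,\delta(L)L .
\]
We have $\log(\Lambda(L)/\Lambda(a))=\int_a^L\delta(u)\,du/u$, and $\delta$ decreases to $0$. So $\Lambda$ is slowly varying, and hence so is $\delta$.

Let $L_*$ be an integer, taken large enough for the finitely many requirements below. The first is $\gamma^5(\log2)/\Lambda(L_*)\le\theta_0$. Define $h(L)=L\theta(L)$, where $\theta(L)=\theta_0$ for $0\le L\le L_*$ and
\[
\theta(L)=\max\Big\{\theta_0\Big(\frac{\Lambda(L_*)}{\Lambda(L)}\Big)^\gamma,\ \frac{\gamma^5\log2}{\Lambda(L)}\Big\}\qquad\text{for }L\ge L_* .
\]
Thus $h(L)\le\theta_0L$ for all $L$, and
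\begin{equation}\label{hlarge}
h(L)\ge\gamma^5(\log2)L/\Lambda(L)\quad\text{for }L\ge L_*,\quad\text{with equality for all large }L .
\end{equation}

Call an interval \emph{long} if it has $L\ge L_*$ sites. Let $b=\lceil g(L)/r\rceil$ and $N=N(L)=\lfloor L/b\rfloor$. Cut a long interval from left to right into $N$ \emph{cells} of $b$ sites, the last cell absorbing the remainder. A \emph{window} is a union of $r$ consecutive cells. Each window has at least $g(L)$ sites, and each subinterval with at least $G(L)=(r+2)b$ sites contains a window.

As $L\to\infty$, we have $g(L)=L^{1-o(1)}$, $N\to\infty$ and $N=L^{o(1)}$. So we may assume that $\Sigma:=\sum_{L\ge L_*}L^{-2}\le1/3$ and that, for $L\ge L_*$,
\begin{equation}\label{par}
N\ge3r,\qquad G(L)\le\gamma g(L)\le L,\qquad4^Ne^{-\sqrt L}\le L^{-3}.
\end{equation}
By \eqref{hlarge}, $h(L)\ge\gamma^3g(L)\lambda(L)\ge\gamma^2\psi(G(L))$. The lower bound in \eqref{hlarge} is $L^{1-o(1)}$ and does not involve $L_*$. So we may also assume that
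\begin{equation}\label{weight}
2^Ne^{-h(L)}\le L^{-3}e^{-\gamma\psi(G(L))}\qquad(L\ge L_*).
\end{equation}
Finally, for $\zeta>0$ and large $a,a'$, Lemma \ref{potter} and the convexity of $x^{1+\zeta}$ give $\psi(a)+\psi(a')\ge(1+\zeta)^{-1}2^{-\zeta}\psi(a+a')$. Hence we may assume that
\begin{equation}\label{subadd}
\psi\big(G(L)+G(L')\big)\le\gamma\psi(G(L))+\gamma\psi(G(L'))\qquad(L,L'\ge L_*).
\end{equation}

\noindent\textbf{Step 2. Broken runs are much cheaper.} We claim that if $L\ge L_*$, $m\ge1$ and $a_0,\dots,a_m\ge0$ satisfy $\sum a_i\le L-mg(L)$, then
\begin{equation}\label{split}
\sum_{i=0}^mh(a_i)\le h(L)-\sqrt L .
\end{equation}
Put $\xi=(\gamma^2-\gamma)(\log2)/4$. By uniform convergence, there is $\zeta\in(0,1/4)$ such that
\[
\gamma(1+\zeta)x^{1-2\zeta}\log(1/x)\le\gamma x\log(1/x)+\xi\qquad(0<x\le1).
\]
Write $\delta=\delta(L)$. Let $0<a\le L$ and $x=a/L$. The definition of $\theta$ gives
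\[
\frac{\theta(a)}{\theta(L)}\le\Big(\frac{\Lambda(L)}{\Lambda(a\vee L_*)}\Big)^\gamma\le e^y,\qquad y=\gamma\,\delta(a\vee L_*)\log(1/x).
\]
For $L_*$ large we have $\gamma\delta(L_*)\le\zeta$, so that $e^y\le x^{-\zeta}$. By Lemma \ref{potter} we also have $\delta(a\vee L_*)\le(1+\zeta)x^{-\zeta}\delta$. Since $e^y\le1+ye^y$, we get
\[
h(a)/h(L)\le x+\delta\big(\gamma x\log(1/x)+\xi\big),
\]
and this also holds for $a=0$.

Let $x_i=a_i/L$ and $w=1-\sum x_i$, so that $w\ge m\gamma^2\delta\log2$. Summing the inequality $x\log(1/x)\le x\log(m+1)+(m+1)^{-1}-x$ gives $\sum x_i\log(1/x_i)\le m\log2+w$. Therefore, for $L_*$ large,
\[
\frac{\sum h(a_i)}{h(L)}\le1-(1-\gamma\delta)w+m\delta(\gamma\log2+2\xi)\le1-m\delta(2\xi-\gamma^3\delta\log2)\le1-\xi\delta .
\]
By \eqref{hlarge}, $\xi\delta h(L)\ge\sqrt L$ for $L_*$ large. This proves \eqref{split}.

\medskip
\noindent\textbf{Step 3. Densities on finite intervals.} Densities and $L^1$ norms are taken with respect to products of $\pi$. Let $\Pi_B$ denote integration of the coordinates in $B$. Let
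\[
u_B(x)=q^{-|B|}\mathbf1\{x_i=1\text{ for all }i\in B\},
\]
which is a probability density. We define functions $w_I$ of $(x_i)_{i\in I}$, for long $I$, and $Z_\Delta$ of $(x_i)_{i\in\Delta}$, for all intervals $\Delta$, by
\begin{align}
w_I&=e^{-h(|I|)}\sum_{\mathcal S}(-1)^{\#\mathcal S}\prod_{B\subset U(\mathcal S)}Z_B\prod_{B\not\subset U(\mathcal S)}u_B,\label{w}\\
Z_\Delta&=\sum_{\mathcal I}\prod_{I\in\mathcal I}w_I .\label{Z}
\end{align}
In \eqref{w}, $\mathcal S$ runs over all sets of windows of $I$, $U(\mathcal S)$ is their union, and $B$ runs over the cells of $I$. In \eqref{Z}, $\mathcal I$ runs over all families of disjoint long subintervals of $\Delta$, including the empty family. Cells are shorter than $I$, so this is a definition by induction on the length. Note that $Z_\Delta=1$ if $\Delta$ is empty or not long.

\begin{lemma}\label{gas}
For every interval $\Delta$ the following hold.
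\begin{itemize}
\item[(i)] $Z_\Delta$ is a probability density.
\item[(ii)] $Z_\Delta\ge\frac12Z_{\Delta'}Z_{\Delta''}$ whenever $\Delta$ is split into two intervals $\Delta',\Delta''$.
\item[(iii)] $Z_\Delta\ge e^{-h(|\Delta|)}u_\Delta$.
\item[(iv)] If $I\subset\Delta$ is long, then $\Pi_Ww_I=0$ for each window $W$ of $I$, and $\|w_I\|_1\le2^{N(|I|)}e^{-h(|I|)}$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} All this is clear if $\Delta$ is not long, since $e^{-\theta_0}=q$. Let $\Delta$ be long, and assume the lemma for all shorter intervals.

Each product in \eqref{w} is a probability density, and there are at most $2^N$ of them. For $W\notin\mathcal S$, the products for $\mathcal S$ and $\mathcal S\cup\{W\}$ differ only in cells contained in $W$. So these two terms cancel under $\Pi_W$. This proves (iv), and shows that $Z_\Delta$ has integral $1$.

Fix a configuration $x$. Let $D\ge0$ be the maximum of $Z_{\Delta'}(x)Z_{\Delta''}(x)$ over the splittings of $\Delta$ into two nonempty intervals. By (ii) for shorter intervals, every partition of $\Delta$ into $p\ge2$ nonempty intervals $\Delta_i$ satisfies
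\begin{equation}\label{parts}
\prod_iZ_{\Delta_i}\le2^{p-2}D .
\end{equation}

Let $I\subset\Delta$ be long, with $L$ sites. Let $I^-$ and $I^+$ be the parts of $\Delta$ to its left and right. Consider $\mathcal S\ne\emptyset$ in \eqref{w}. The set $U(\mathcal S)$ consists of $m\ge1$ maximal intervals, each with at least $g(L)$ sites. The rest of $I$ consists of intervals $J_0,\dots,J_m$, of which the first and last may be empty. By (iii) for the $J_i$ and by \eqref{split}, the absolute value of the term of $w_I$ indexed by $\mathcal S$ is at most
\[
e^{-h(L)}\prod_{B\subset U(\mathcal S)}Z_B\prod_{i=0}^me^{h(|J_i|)}Z_{J_i}\le e^{-\sqrt L}\prod_{B\subset U(\mathcal S)}Z_B\prod_{i=0}^mZ_{J_i}.
\]
Together with $I^-$ and $I^+$, the intervals on the right partition $\Delta$ into at least $2$ and at most $N+2$ nonempty parts. Summing over $\mathcal S$ and using \eqref{parts} and \eqref{par}, we obtain
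\begin{equation}\label{oneI}
Z_{I^-}w_IZ_{I^+}\ge e^{-h(L)}Z_{I^-}u_IZ_{I^+}-L^{-3}D .
\end{equation}

Now take a splitting $\Delta',\Delta''$ that attains $D$. A family $\mathcal I$ has at most one member meeting both parts. Hence
\[
Z_\Delta=Z_{\Delta'}Z_{\Delta''}+\sum_{I\text{ meeting }\Delta'\text{ and }\Delta''}Z_{I^-}w_IZ_{I^+}.
\]
At most $L$ intervals in this sum have length $L$, and one of the intervals is $\Delta$ itself. So \eqref{oneI} yields
\[
Z_\Delta\ge(1-\Sigma)D+e^{-h(|\Delta|)}u_\Delta .
\]
This proves (i), (ii) and (iii). $\diamond$

\medskip
\noindent\textbf{Step 4. The stationary sequence.} Let $Q_\Delta$ be the law with density $Z_\Delta$. Its marginal on $A\subset\Delta$ has density $\sum_{\mathcal I}\prod_{I\in\mathcal I}\Pi_{I\setminus A}w_I$. By (iv), the factor indexed by $I$ vanishes unless $A$ meets every window of $I$. Now $I$ has $\lfloor N/r\rfloor$ disjoint windows, and this number is at least $3$ and tends to infinity with $|I|$. This has two consequences.

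First, if $|A|\le2$, only the empty family contributes. So under every $Q_\Delta$ the coordinates are pairwise independent with law $\pi$.

Second, for a fixed finite $A$, only finitely many intervals of $\mathbb Z$ can contribute. So the marginal on $A$ does not depend on $\Delta$ once $\Delta$ is large enough. These limiting marginals are consistent and define a law $\PP$ on $\{-v^2,1\}^{\mathbb Z}$. It is stationary, because \eqref{w} and \eqref{Z} commute with translations. We let $(X_i)$ be the coordinates.

\medskip
\noindent\textbf{Step 5. Mixing.} Split $\Delta$ into consecutive intervals $\Delta_-,\Gamma,\Delta_+$, with $\Delta_\pm$ nonempty and $|\Gamma|=k-1$. The functions
\[
F_-=\Pi_\Gamma Z_{\Delta_-\cup\Gamma},\qquad F_+=\Pi_\Gamma Z_{\Gamma\cup\Delta_+}
\]
are probability densities of the coordinates in $\Delta_-$ and $\Delta_+$ respectively. Expand $\Pi_\Gamma Z_\Delta$ and $F_-F_+$ by \eqref{Z}. By (iv), families with a member inside $\Gamma$ contribute nothing. The two expansions then have the same terms, with two exceptions. The first contains the families with a member meeting both $\Delta_-$ and $\Delta_+$. The second contains the pairs of families that overlap in $\Gamma$. Thus
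\begin{equation}\label{mix}
\Pi_\Gamma Z_\Delta-F_-F_+=\sum_IZ_{I^-}(\Pi_\Gamma w_I)Z_{I^+}-\sum_{I,J}Z_{I^-}(\Pi_\Gamma w_I)(\Pi_\Gamma w_J)Z_{J^+}.
\end{equation}
In the first sum, $I$ meets $\Delta_-$ and $\Delta_+$. In the second, $I\subset\Delta_-\cup\Gamma$ meets $\Delta_-$, $J\subset\Gamma\cup\Delta_+$ meets $\Delta_+$, and $I\cap J\ne\emptyset$. In each term the factors depend on disjoint sets of coordinates.

By (iv), $\Pi_\Gamma w_I=0$ unless $|I\cap\Gamma|<G(|I|)$. So the nonzero terms of the first sum have $G(|I|)\ge k$. In the second sum $|I\cap\Gamma|+|J\cap\Gamma|\ge k$, so the nonzero terms have $G(|I|)+G(|J|)\ge k$. In both sums $I$ contains the last site of $\Delta_-$, and in the second $J$ contains the first site of $\Delta_+$. Hence there are at most $L$ choices of length $L$ for each. From (iv), \eqref{weight} and \eqref{subadd} we get
\[
\|\Pi_\Gamma Z_\Delta-F_-F_+\|_1\le(\Sigma+\Sigma^2)e^{-\psi(k)}\le\tfrac49e^{-\psi(k)} .
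\]
The two marginals of $\Pi_\Gamma Z_\Delta$ lie within the same distance of $F_-$ and $F_+$. So the total variation distance between $\Pi_\Gamma Z_\Delta$ and the product of its marginals is at most $\frac32\cdot\frac49e^{-\psi(k)}$.

This proves $\beta(k)\le e^{-\psi(k)}$ under every $Q_\Delta$. By Step 4 the same bound holds under $\PP$ for finite pieces of the past and the future. It holds for the whole past and future by approximation with cylinder sets.

\medskip
\noindent\textbf{Step 6. Long runs.} Let $0\le m\le n$ and $\Delta\supset[1,n]$. Apply (ii) three times, to separate $[1,m]$ and $[m+1,n]$ from each other and from the rest of $\Delta$. Then apply (iii) to $[1,m]$ and let $\Delta$ increase to $\mathbb Z$. For every event $E$ depending on $X_{m+1},\dots,X_n$ we obtain
\begin{equation}\label{run}
\PP(\{X_1=\dots=X_m=1\}\cap E)\ge\tfrac18e^{-h(m)}Q_{[m+1,n]}(E).
\end{equation}
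The case $m=n$, together with \eqref{hlarge} and $\gamma^5<1+\eps$, completes the proof. $\diamond$

\subsection{Proofs of Theorem \ref{T5}, Corollary \ref{C6} and Theorem \ref{T4}}

We need a two-sided estimate of the Laplace transform. It is proved with the real intervals and Cantor sets of Section 4.1. H\"older's inequality is used in both directions, as in Tsirelson (2008, Section 1).

\begin{lemma}\label{gauss}
For each $n$, consider a sequence satisfying \eqref{H} with $M=1$ and a fixed $c$, for which the supremum in \eqref{v} is at most $v_n^2$. If $nv_n^2\to\infty$ and $t_n\log n\to0$, then
\[
\log\E e^{t_nS_n}=t_n^2\big(\sigma_n^2/2+o(nv_n^2)\big).
\]
\end{lemma}

\noindent\textbf{Proof.} We may assume that $t=t_n>0$. Fix $p\in(1,2)$, with conjugate exponent $p'$. Let $y_n=\min((t\log n)^{-1/2},\log n)$, which tends to infinity. Use the Cantor set with
\[
T=n,\qquad y_n\log n<\ell\le2y_n\log n,\qquad d=1+3c^{-1}\log n,\qquad b=p't/c .
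\]
Then $t\ell\to0$ and $\rho\to1$. By \eqref{eta}, $2^k\bar\eta(s)\le(p't)^2$ for $|s|\le p't/\rho$.

Let $K=K^0\cap(0,n]$ and $R=(0,n]\setminus K$. By \eqref{fact}, \eqref{leaf} and Lemma \ref{var},
\[
\Psi_K(at)=a^2t^2\big(\sigma_n^2/2+o(nv_n^2)\big)\qquad\text{for }a=p\text{ and }a=1/p .
\]
Since $|R|=o(n)$, \eqref{crude} gives $\Psi_R(at)=o(t^2nv_n^2)$ for $|a|\le p'$. By H\"older's inequality,
\[
p\,\Psi_K(t/p)-\frac p{p'}\Psi_R(-p't/p)\le\Psi_{(0,n]}(t)\le\frac1p\Psi_K(pt)+\frac1{p'}\Psi_R(p't).
\]
Let $n\to\infty$ and then $p\to1$, recalling that $\sigma_n^2\le nv_n^2$. $\diamond$

\medskip
\noindent\textbf{Proof of Theorem \ref{T5}.} Let $v^2$ bound the quantities \eqref{v}, and let $u\in\mathbb R$. Apply Lemma \ref{gauss} to the variables $X_{i,n}/M_n$, with $v_n=v/M_n$ and $t_n=uM_n/(\sigma_n\sqrt{a_n})$. Its hypotheses follow from those on $a_n$ and $\sigma_n$. We obtain
\[
a_n\log\E\exp\big(uS_n/(\sigma_n\sqrt{a_n})\big)\to u^2/2,
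\]
and Lemma \ref{GE} gives the result. $\diamond$

\medskip
For the next two proofs, take the sequence constructed for Theorem \ref{T3} with $\lambda\equiv c$. Then $h(m)=\gamma^5\tau_mm$ for large $m$. Under $Q_{[m+1,n]}$ the coordinates are centered, pairwise independent and of variance at most $1$. By Chebyshev's inequality, their sum is at least $-2\sqrt n$ with probability at least $1/2$. So \eqref{run} gives, for $0\le x\le n$,
\begin{equation}\label{low}
\PP(S_n\ge x)\ge\tfrac1{16}e^{-h(m)},\qquad m=\min(n,\lceil x+2\sqrt n\rceil).
\end{equation}

\noindent\textbf{Proof of Corollary \ref{C6}.} Theorem \ref{T5} shows that (a) implies (b). Conversely, suppose that $na_n\le B^2(\log n)^2$ along a subsequence, and that the MDP holds for the example with $v=1$ and $\eps=1$. Let $u>0$ and $x_n=u\sqrt{n/a_n}$. Then $a_n\log\PP(S_n\ge x_n)\to-u^2/2$, and in particular $x_n\le n$ eventually.

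Along the subsequence, $x_n\ge un/(B\log n)$. So in \eqref{low} we have $m\sim x_n$ and $\log m\sim\log n$. Thus, for large $n$ in the subsequence,
\[
a_nh(m)\le2a_n\tau_nx_n\le2cBu .
\]
This gives $u^2/2\le2cBu$ for all $u>0$, which is false. $\diamond$

\medskip
\noindent\textbf{Proof of Theorem \ref{T4}.} Write $x=x_n$ and $H=H_n(x_n)$, and note that $H\to\infty$. Let $t=\min(x/(nv^2),\tau_n)$. Then $H=tx-nv^2t^2/2\ge tx/2$ and $nt^2\le tx/v^2$. Theorem \ref{T2} at the point $(1-\eps)t$ gives, uniformly on $\mathcal P$ for large $n$,
\[
\log\PP(S_n\ge x)\le-(1-\eps)tx+nt^2(v^2+\eps)/2\le-\big(1-\eps(2+v^{-2})\big)H .
\]
It remains to show that the example satisfies $-\log\PP(S_n\ge x)\le(\gamma^5+o(1))H$, since $\gamma$ is arbitrarily close to $1$. By passing to subsequences, we may assume that $x/(n\tau_n)$ either tends to infinity or is bounded. In the first case $H\sim\tau_nx$, and the claim follows from \eqref{low}.

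In the second case, put $z=\min(x,nv^2\tau_n)$ and $m=\lceil x-z\rceil=o(n)$. Then
\[
H=\frac{z^2}{2nv^2}+\tau_n(x-z)\qquad\text{and}\qquad h(m)\le\gamma^5\tau_n(x-z)+o(H).
\]
The inequality is trivial if $m=0$. If $m>0$, then $H\ge nv^2\tau_n^2/2$. In that case either $m\le n/(\log n)^3$ and $h(m)\le\theta_0m=o(H)$, or else $\log m\sim\log n$ and $h(m)\sim\gamma^5\tau_nm$. By \eqref{run}, it is now enough to prove that
\begin{equation}\label{gausslow}
-\log Q_{[m+1,n]}\big(X_{m+1}+\dots+X_n\ge z\big)\le(1+o(1))\frac{z^2}{2nv^2}.
\end{equation}
Fix $a>0$. Cut $[m+1,n]$ into $p=\lceil z^2/(a^2nv^2)\rceil$ intervals $B$ whose lengths differ by at most one. Then $p\to\infty$, $|B|\sim n/p\to\infty$ and $z/p\le av\sqrt{n/p}$.

By Steps 4 and 5, Lemma \ref{gauss} applies to the laws $Q_B$, extended by zero variables, with $t=u/\sqrt{|B|}$. It shows that under $Q_B$ the sum of the coordinates, divided by $v\sqrt{|B|}$, is asymptotically standard normal. So for large $n$ this sum is at least $z/p$ with probability at least $\bar\Phi(a)/2$, where $\bar\Phi$ is the Gaussian tail. By Lemma \ref{gas}(ii), the probability in \eqref{gausslow} is therefore at least $(\bar\Phi(a)/4)^p$. Since $a^{-2}\log(4/\bar\Phi(a))\to1/2$ as $a\to\infty$, \eqref{gausslow} follows. $\diamond$

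\subsection{Proof of Theorem \ref{T7}}

Let $c=\lambda(1)$, so that \eqref{H} holds. We show that $\Psi_{(0,n]}(t)\le C'nt^2$ for $0<t\le1/(C'(1+\Lambda(n)))$, where $C'=C'(c)$ is large. Markov's inequality then gives \eqref{tail7}, because only $x\le n$ matters.

If $nt\le2$, use \eqref{leaf}. Otherwise take $T=n$ and $1/t<\ell\le2/t$. Let $d=\lceil c^{-1}\log(1/t)\rceil$, let $m_j$ be the least positive integer with $\psi(m_j)\ge2^{j+1}$, and put $g_j=d+m_j$.

For $C'$ large we have $2^{k+1}<2nt\le\psi(n)$. Hence $m_j-1$ is the number of integers $m\in[1,n]$ with $\psi(m)<2^{j+1}$. Exchanging the order of summation,
\[
\sum_{j=1}^k2^{-j}(m_j-1)\le\sum_{m=1}^n\frac4{\psi(m)}\le\frac4c+4\Lambda(n).
\]
It follows that, for $C'$ large,
\[
1-\rho\le2t\sum_{j=1}^k2^{-j}g_j\le2t\big(d+1+4/c+4\Lambda(n)\big)\le1/2 .
\]
Since $\lambda$ is nondecreasing, $\psi(g_j)\ge cd+2^{j+1}$. So \eqref{covexp} gives $\eta(t/\rho)\le e^{-cd}\le t$, and \eqref{crude} yields $\Psi_{(0,n]}(t)\le(2\varphi(2)v^2+1)nt^2$, as required.

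If $\sum1/\psi(k)<\infty$, then $\Lambda$ is bounded, and \eqref{tail7} with $x\le nM$ is a Hoeffding inequality. If the series diverges and $\lambda$ is slowly varying, the sequence of Theorem \ref{T3} has $\PP(S_n\ge n)=e^{-o(n)}$, which rules out such an inequality. $\diamond$

\section{Appendix}

We collect three classical tools. The first is the covariance inequality of Ibragimov (1962). In this form it follows at once from the identity
\[
\Cov(U,V)=\iint\big(\PP(U>x,V>y)-\PP(U>x)\PP(V>y)\big)\,dx\,dy .
\]

\begin{lemma}\label{cov}
Let $U$ and $V$ take values in intervals of lengths $a$ and $b$. Suppose that $|\PP(A\cap B)-\PP(A)\PP(B)|\le\alpha$ for all $A\in\sigma(U)$ and $B\in\sigma(V)$. Then $|\Cov(U,V)|\le\alpha ab$. In particular $|\Cov(U,V)|\le4\alpha\|U\|_\infty\|V\|_\infty$.
\end{lemma}

The second is Potter's bound (Bingham, Goldie and Teugels, 1987, Theorem 1.5.6).

\begin{lemma}\label{potter}
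Let $f$ be slowly varying and let $\zeta>0$. There is $a_0$ such that, for $a_0\le a\le L$, both $f(a)/f(L)$ and $f(L)/f(a)$ are at most $(1+\zeta)(L/a)^\zeta$.
\end{lemma}

The third is a case of the G\"artner--Ellis theorem (Dembo and Zeitouni, 1998, Theorem 2.3.6).

\begin{lemma}\label{GE}
If $a_n\to0$ and $a_n\log\E\exp(uT_n/\sqrt{a_n})\to u^2/2$ for all real $u$, then $(T_n)$ satisfies the MDP with speed $a_n$ and rate function $u^2/2$.
\end{lemma}

\end{document}
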